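\documentclass[runningheads,a4paper,11pt]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\sign}{sign}

\title{A Cubic Kernel for Knapsack from One Reduction Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Etscheid, Kratsch, Mnich, and R\"oglin showed that \textsc{Knapsack} and \textsc{Subset Sum} with $n$ items have deterministic kernels of size $\Oh(n^4)$. Their proof invokes the weight reduction theorem of Frank and Tardos, which decomposes a weight vector into a hierarchy of Diophantine approximations and then reassembles it.

We give a short proof that needs neither step. It consists of one reduction rule: while the weights are large, a single subtraction halves the largest of them without changing the set of solutions. The only tool is the basic short-vector bound of Lenstra, Lenstra, and Lov\'asz, whose proof we include. The simpler argument also gives a smaller kernel, of size $\Oh(n^3)$.
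\end{abstract}

\section{Introduction}
\label{sec:introduction}
An instance of a weighted problem can be long for two reasons: it may contain many objects, or its numbers may have many digits. Kernelization asks for a polynomial-time algorithm that bounds both in terms of a parameter. \textsc{Knapsack} and \textsc{Subset Sum}, parameterized by the number $n$ of items, isolate the second difficulty. There are only $\Oh(n)$ numbers, but shortening them must respect exponentially many comparisons between subset sums.

With randomness, Harnik and Naor~\cite{HN} compressed \textsc{Subset Sum} by passing to residues modulo a random prime. Residues do not retain inequalities, and Nederlof et al.~\cite{NLZ} dealt with a target interval by producing many instances with exact targets. The existence of a deterministic polynomial kernel was settled by Etscheid et al.~\cite{EKMR}, whose main theorem gives kernels of size $\Oh(n^4)$ for both problems. Following Marx and V\'egh~\cite{MV}, they use a theorem of Frank and Tardos~\cite{FT}: for $w\in\Q^r$ and $N\in\N$ one can compute in polynomial time an integer vector with entries of absolute value at most $2^{4r^3}N^{r(r+2)}$ that has the same sign as $w$ on every integer vector of $\ell_1$-norm less than $N$.

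All the work of the kernelization lies inside that theorem. Its proof approximates $w$ by a multiple of a small integer vector, using the lattice algorithm of Lenstra, Lenstra, and Lov\'asz~\cite{LLL}. It then approximates the error, the error of the error, and so on, with a support argument to show that at most $r$ levels occur. Next it shows that the sign of $w\cdot b$ is decided by the first level that does not vanish on $b$. Finally it recombines the levels as digits in a large base. The theorem has recently been reproved by Fischer, Polak, and Schmidt~\cite{FPS}, for real inputs and again from algorithmic Diophantine approximation, and by Chen et al.~\cite[Sect.~2.3.1]{CMMZ}, who build the levels by orthogonal projections and recombine them in the same way.

Much smaller weights are known to exist. Sharpening a bound of Eisenbrand et al.~\cite{EHKKLO}, Jansen, Kahler, and Wambsganz~\cite{JKW} obtain equivalent \textsc{Knapsack} instances of size $\Oh(n^2\log n)$, but in exponential time; the polynomial-time bound they compare with is still $\Oh(n^4)$. Size $\Oh(n^{2-\varepsilon})$ is impossible for a kernel under the Exponential Time Hypothesis~\cite{EKMR}.

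\paragraph{Our work.}
We prove the theorem of Etscheid et al.\ by applying one reduction rule exhaustively. Let $w$ be an integer weight vector and $M=\norm{w}_\infty$. If $M$ is large, one short lattice vector gives an identity
\[
  qw=Mv+z
\]
in which $v$ is integral and $q$ and $z$ are small compared with $M$. On a short test vector $b$, the term $M(v\cdot b)$ is either zero or dominates $z\cdot b$. This stays true if the coefficient $M$ is lowered to about $M/4$, and subtracting a multiple of $v$ from $w$ does exactly that.

The rule forgets $v$ and $z$ once it has been applied. Hence there is no hierarchy of errors, no induction on the support, and no recombination. Recombination is also what costs Frank and Tardos a factor $r$ in the number of bits, so we obtain $\Oh(r^2+r\log N)$ bits per weight and a kernel of size $\Oh(n^3)$. The rule and the kernel are in Sect.~\ref{sec:halving}. Like the earlier proofs, ours uses lattice reduction. The little that is needed is proved in Sect.~\ref{sec:preliminaries}, so no step of the argument rests on a citation.

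Several ingredients are borrowed. Lemma~\ref{lem:lll}, its proof, and the lattice to which we apply it are from~\cite{LLL}. Using such an approximation to decide signs is the idea of Frank and Tardos~\cite{FT}. Repeatedly shrinking a set of integers with a Dirichlet multiplier is a familiar way to find small Freiman-isomorphic copies in additive combinatorics; see~\cite{GR} for the dilation step and~\cite{Zhang} for an account of the known bounds. That dilation preserves equations but not order. What we add is the subtraction step, which preserves order and makes the decomposition unnecessary. We have not found this step, or the cubic bound, in the literature.

\section{Preliminaries}
\label{sec:preliminaries}
A \emph{kernel} of size $f$ for a parameterized problem is a deterministic polynomial-time algorithm that maps each instance with parameter $k$ to an instance of the same problem that has the same answer and at most $f(k)$ bits. Numbers are encoded in binary.

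Two vectors $w,w'\in\Q^r$ are \emph{$N$-equivalent} if $\sign(w\cdot b)=\sign(w'\cdot b)$ for all $b\in\Z^r$ with $\norm{b}_1\le N$. This is an equivalence relation, and every vector is $N$-equivalent to its positive multiples.

The following lemma is a textbook fact, and readers who know it can go on to Sect.~\ref{sec:halving}.

\begin{lemma}[Lenstra, Lenstra, and Lov\'asz~\cite{LLL}]
\label{lem:lll}
Given $a_1,\ldots,a_d\in\Z^d$ with $\Delta=|\det(a_1,\ldots,a_d)|>0$, one can find in polynomial time a nonzero integer combination of these vectors of Euclidean length at most $2^{(d-1)/2}\Delta^{1/d}$.
\end{lemma}
\begin{proof}
Write $a_i=a_i^*+\sum_{j<i}\mu_{ij}a_j^*$ for the Gram--Schmidt orthogonalization. The product $D_i=\prod_{j\le i}\norm{a_j^*}_2^2$ is the Gram determinant of $a_1,\ldots,a_i$ and hence a positive integer. Repeat the following two steps, which preserve $\Delta$ and the set of integer combinations.
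\begin{enumerate}
\item For $i=2,\ldots,d$ and $j=i-1,\ldots,1$, subtract $ma_j$ from $a_i$, where $m$ is an integer nearest to the current $\mu_{ij}$. This changes no $a_i^*$ and ends with all $|\mu_{ij}|\le\frac12$.
\item If $\norm{a_{i+1}^*}_2<\frac12\norm{a_i^*}_2$ for some $i$, swap $a_i$ and $a_{i+1}$. Otherwise output $a_1$.
\end{enumerate}
At termination $\norm{a_i^*}_2\ge2^{1-i}\norm{a_1}_2$ for all $i$. Multiplying these inequalities gives $\Delta\ge2^{-d(d-1)/2}\norm{a_1}_2^d$, which is the claimed bound.

A swap replaces $a_i^*$ by $a_{i+1}^*+\mu_{i+1,i}a_i^*$, whose squared length is less than $(\frac14+\frac14)\norm{a_i^*}_2^2$. So it at least halves $D_i$, and it changes no other $D_j$. If $A$ is the largest length of an input vector, then all $D_i\le A^{2d}$ throughout, and there are at most $2d^2\log_2A$ swaps.

Moreover $\norm{a_i^*}_2^2\le D_i\le A^{2d}$, so $\norm{a_i}_2^2\le dA^{2d}$ after Step~1. Thus every round starts from numbers of polynomial encoding length. Within Step~1, each of the fewer than $d$ subtractions from $a_i$ at most doubles $\max_k|\mu_{ik}|$, because $|m|\le2|\mu_{ij}|$ and $|\mu_{jk}|\le\frac12$ for $k<j$. Hence every round takes polynomial time.
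\qed
\end{proof}

\section{Kernelization via Repeated Halving}
\label{sec:halving}

\subsection{The Reduction Rule}

For integers $r\ge1$ and $N\ge2$ let $B=\bigl(2^{r/2}\cdot4N\bigr)^{r+1}$.

\begin{lemma}
\label{lem:halving}
Given $N\ge2$ and $w\in\Z^r$ with $M=\norm{w}_\infty>B$, one can find in polynomial time an $N$-equivalent vector $w'\in\Z^r$ with $\norm{w'}_\infty<M/2$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:lll} to the vectors $(Me_1,0),\ldots,(Me_r,0),(w,1)\in\Z^{r+1}$, where $e_i$ is the $i$th unit vector of $\Z^r$. Their determinant is $M^r$. We obtain $q\in\Z$ and $v\in\Z^r$ such that, with $z=qw-Mv$, the vector $(z,q)$ is nonzero and
\begin{equation}
\label{eq:short}
  \norm{(z,q)}_\infty\le2^{r/2}M^{r/(r+1)}<\frac{M}{4N}\enspace.
\end{equation}
The last inequality is the assumption $M>B$. If $q$ were zero, $z$ would be a nonzero vector in $M\Z^r$, contradicting~\eqref{eq:short}. So, after negating $q$, $v$, and $z$ if necessary, $q\ge1$. The rule is
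\[
  w'=w-tv,\qquad\text{where}\quad t=\left\lfloor\frac{3M}{4q}\right\rfloor\enspace.
\]
Putting $M'=M-tq$, we have $M/4\le M'<M/4+q$ and
\begin{equation}
\label{eq:two}
  qw=Mv+z,\qquad qw'=M'v+z\enspace.
\end{equation}

\emph{The signs are preserved.} Let $b\in\Z^r$ with $\norm{b}_1\le N$, and multiply both identities in~\eqref{eq:two} by~$b$. By~\eqref{eq:short} we have $|z\cdot b|<M/4$, which is at most $M'$ and at most $M$. If the integer $v\cdot b$ is nonzero, then $w\cdot b$ and $w'\cdot b$ therefore both have the sign of $v\cdot b$. If it is zero, both equal $(z\cdot b)/q$.

\emph{The norm is halved.} From $M|v_i|\le q|w_i|+|z_i|<(q+1)M$ we get $\norm{v}_\infty\le q$. Now~\eqref{eq:two} and~\eqref{eq:short} give
\[
  \norm{w'}_\infty\le M'+\norm{z}_\infty<\frac M4+q+\norm{z}_\infty<\frac M4+\frac{2M}{4N}\le\frac M2\enspace.
\]
This completes the proof.
\qed
\end{proof}

\begin{example}
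The rule works whenever $\norm{(z,q)}_\infty<M/(4N)$; the assumption $M>B$ only guarantees that such a vector is found. For $w=(1000,667,334)$ and $N=3$ we may use $3w=1000\cdot(3,2,1)+(0,1,2)$. Then $t=250$ and $w'=(250,167,84)$. For instance, both vectors have inner product $-1$ with $(1,-1,-1)$.
\end{example}

\begin{theorem}
\label{thm:weights}
Given $w\in\Q^r$ and an integer $N\ge2$, one can find in polynomial time an $N$-equivalent vector $\overline{w}\in\Z^r$ with $\norm{\overline{w}}_\infty\le B=2^{(r+1)(r+4)/2}N^{r+1}$.
\end{theorem}
\begin{proof}
Multiply $w$ by the product of its positive denominators, and apply Lemma~\ref{lem:halving} as long as the norm exceeds $B$. The initial integer vector has polynomial encoding length, and each application shortens the largest absolute value of an entry by at least one bit.
\qed
\end{proof}

Note that $B\le2^{4r^3}N^{r(r+2)}$ for all $r\ge1$ and $N\ge2$, so Theorem~\ref{thm:weights} implies the statement of Frank and Tardos quoted in Sect.~\ref{sec:introduction}. Their algorithm has the further property of being strongly polynomial. Ours is not, since the number of halvings depends on the length of the numbers, but a kernel does not require this. Running their algorithm once before ours gives both a strongly polynomial running time and the bound $B$.

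\subsection{Cubic Kernelization for Knapsack}

We use the problem definition of Etscheid et al.~\cite{EKMR}, which allows rational numbers of either sign.

\begin{center}
\framebox[\textwidth]{
\begin{tabular}{rl}
\multicolumn{2}{l}{\textsc{Knapsack($n$)}}\\
\textit{Input:} & Weights $w\in\Q^n$, profits $p\in\Q^n$, a capacity $W\in\Q$, and a target $P\in\Q$.\\
\textit{Parameter:} & The number $n\ge1$ of items.\\
\textit{Question:} & Does some $x\in\{0,1\}^n$ satisfy both $w\cdot x\le W$ and $p\cdot x\ge P$?
\end{tabular}}
\end{center}

In \textsc{Subset Sum($n$)} the input consists of $w\in\N^n$ and $W\in\N$, and the condition is $w\cdot x=W$.

\begin{theorem}
\label{thm:knapsack}
\textsc{Knapsack($n$)} and \textsc{Subset Sum($n$)} admit kernels of size $\Oh(n^3)$, and in particular of size $\Oh(n^4)$. The kernels preserve the set of solutions.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:weights} with $r=N=n+1$ to $(w,W)$ and to $(p,P)$, and call the results $(\overline{w},\overline{W})$ and $(\overline{p},\overline{P})$. For $x\in\{0,1\}^n$ the vector $b=(x,-1)$ has $\norm{b}_1\le N$, so
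\[
  \sign(w\cdot x-W)=\sign(\overline{w}\cdot x-\overline{W})
  \quad\text{and}\quad
  \sign(p\cdot x-P)=\sign(\overline{p}\cdot x-\overline{P})\enspace.
\]
Thus the two instances have the same solutions. The new one consists of $2n+2$ integers of $\Oh(\log B)=\Oh(n^2)$ bits each.

For \textsc{Subset Sum($n$)} we reduce only $(w,W)$. Taking unit vectors for $b$ shows that every number keeps its sign, so the output is again an instance of \textsc{Subset Sum($n$)}.
\qed
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
One subtraction rule suffices to kernelize \textsc{Knapsack} and \textsc{Subset Sum}, and it gives size $\Oh(n^3)$. Theorem~\ref{thm:weights} can also replace the Frank--Tardos theorem in other kernelizations. For example, Etscheid et al.~\cite{EKMR} reduce \textsc{Weighted $d$-Hitting Set} and \textsc{Weighted $d$-Set Packing} to $\Oh(k^d)$ weights before shortening them, and the total size of these kernels drops from $\Oh(k^{4d})$ to $\Oh(k^{3d})$.

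The remaining gap to the near-quadratic bounds comes from the factor $2^{r/2}$ in~\eqref{eq:short}. By Minkowski's theorem a vector satisfying~\eqref{eq:short} without this factor always exists. With such vectors the same rule would apply until $M\le(4N)^{r+1}$, which recovers the existence of equivalent instances of size $\Oh(n^2\log n)$~\cite{JKW}. We leave open whether this size, or any size $\Oh(n^{3-\varepsilon})$, can be reached in deterministic polynomial time.

\begin{thebibliography}{99}

\bibitem{CMMZ}
L.~Chen, B.~Ma, Y.~Mao, and G.~Zhang.
Approximately counting knapsack solutions in almost linear time.
arXiv:2611.41067, 2026.

\bibitem{EHKKLO}
F.~Eisenbrand, C.~Hunkenschr\"oder, K.-M.~Klein, M.~Kouteck\'y, A.~Levin, and S.~Onn.
Reducibility bounds of objective functions over the integers.
\emph{Oper. Res. Lett.}, 51, 2023.

\bibitem{EKMR}
M.~Etscheid, S.~Kratsch, M.~Mnich, and H.~R\"oglin.
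Polynomial kernels for weighted problems.
\emph{J. Comput. Syst. Sci.}, 84:1--10, 2017. arXiv:1507.03439.

\bibitem{FPS}
N.~Fischer, A.~Polak, and J.~Schmidt.
3SUM is really hard: A real-to-integer reduction.
arXiv:2610.10153, 2026.

\bibitem{FT}
A.~Frank and \'E.~Tardos.
An application of simultaneous Diophantine approximation in combinatorial optimization.
\emph{Combinatorica}, 7(1):49--65, 1987.

\bibitem{GR}
B.~Green and I.~Z.~Ruzsa.
Sets with small sumset and rectification.
arXiv:math/0403338, 2004.

\bibitem{HN}
D.~Harnik and M.~Naor.
On the compressibility of NP instances and cryptographic applications.
\emph{SIAM J. Comput.}, 39(5):1667--1713, 2010.

\bibitem{JKW}
K.~Jansen, K.~Kahler, and C.~Wambsganz.
Equivalent instances for scheduling and packing problems.
arXiv:2512.10635, 2025.

\bibitem{LLL}
A.~K.~Lenstra, H.~W.~Lenstra, Jr., and L.~Lov\'asz.
Factoring polynomials with rational coefficients.
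\emph{Math. Ann.}, 261:515--534, 1982.

\bibitem{MV}
D.~Marx and L.~A.~V\'egh.
Fixed-parameter algorithms for minimum cost edge-connectivity augmentation.
In \emph{Proc. ICALP}, 2013.

\bibitem{NLZ}
J.~Nederlof, E.~J.~van Leeuwen, and R.~van der Zwaan.
Reducing a target interval to a few exact queries.
In \emph{Proc. MFCS}, 2012.

\bibitem{Zhang}
E.~Zhang.
Sharp order-preserving integer models for short additive equalities.
arXiv:2609.08915, 2026.

\end{thebibliography}

\end{document}
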